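\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setitemize{label=$\triangleright$}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\ZZZ}{\mathscr{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
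\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title[The multiple cover formula by reduction modulo $p$]{The multiple cover formula for point insertions by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counts of genus $g$ curves through $g$ points of an abelian surface obey a multiple cover formula, conjectured by G.~Oberdieck and first proved by T.~Blomme. We prove it by reducing modulo $p$ to the square of an ordinary elliptic curve. There, the multiple covers are compositions with Frobenius, and the factor $p^{4g-3}$ comes from raising $4g-3$ equations to the $p$-th power. The surfaces stay smooth throughout, and neither a tropical correspondence theorem nor a degeneration formula is needed.
\end{abstract}

\maketitle

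\tableofcontents

\section{Introduction}

\subsection{Setting and invariants}

Let $Y$ be a complex abelian surface and let $\beta\in H_2(Y,\ZZ)$ be Poincar\'e dual to a polarization. Curves of genus $g$ in the class $\beta$ move with $g$ parameters, so it makes sense to count those meeting $g$ given points. This is done by the reduced Gromov--Witten invariant
$$\int_{[\M_{g,g}(Y,\beta)]^{\mathrm{red}}}\prod_{i=1}^g\ev_i^*(\pt).$$
By deformation invariance \cite{BOPY}, it is a function $N_{g,d,n}$ of the genus, of the divisibility $d$ of $\beta$, and of the integer $n\geqslant1$ such that $\beta^2=2d^2n$. There are no such curves when $g\leqslant 1$, so we assume $g\geqslant2$.

\subsection{Earlier proofs and result}

J.~Bryan and N.~C.~Leung \cite{BL} computed the numbers $N_{g,1,n}$. The following case of a conjecture of G.~Oberdieck \cite{O} gives all the others.

\begin{theom}\textbf{\ref{theo-mcf}}
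For all $g$, $d$ and $n$, one has
$$N_{g,d,n}=\sum_{k|d}k^{4g-3}N_{g,1,(d/k)^2n}.$$
\end{theom}

This theorem is due to T.~Blomme, who proved it first by enumerating tropical curves \cite{B3}, and then by a short comparison of two degenerations with the same tropical limit \cite{B}. Both proofs rest on T.~Nishinou's realization and correspondence theorems \cite{N}, together with the study of generic tropical curves and their multiplicities in \cite{B1}.

Two later proofs give more general results with heavier tools. T.~Blomme and F.~Carocci \cite{BC} establish the conjecture for all insertions, using a reduced degeneration formula and correlated invariants. G.~Oberdieck and R.~Pandharipande \cite{OP} treat point insertions with a Hodge class, on K3 surfaces as well, using J.~Pardon's GW/PT correspondence in families.

The proof below uses none of these results. Apart from the foundations of stable maps, its tools are classical: the Cartier operator, and Serre--Tate coordinates for ordinary abelian varieties.

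\subsection{Idea of proof}

We keep the central idea of \cite{B}, which is to let classes of different divisibility specialize to the same class, in families that differ by a root of unity. We change the specialization: instead of degenerating the surface, we reduce it modulo a prime $p$ dividing $d$.

The special fiber is $A=E\times E$, with $E$ an ordinary elliptic curve. Finitely many stable maps pass through generic points of $A$, and their sources have ordinary Jacobians. Lifting such a map amounts to lifting a homomorphism of ordinary abelian varieties, for which Serre--Tate theory gives exact multiplicative equations. One equation involves only the root of unity, and it decides whether the map lifts. There remain $4g-3$ equations on the $4g-3$ moduli of the pointed curve. Composing the map with Frobenius raises each of them to the $p$-th power, so its multiplicity is multiplied by $p^{4g-3}$. We never solve these equations or compute a multiplicity.

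The final summation is then the one from \cite{B}, done one prime at a time. The power of Frobenius through which a map factors takes over the role of the gcd of a tropical curve. Lifting rigid stable maps from characteristic $p$ is a known technique, used in \cite{BHT} to construct rational curves on K3 surfaces.

\subsection{Plan of the paper}

Section~\ref{sec-curves} describes the curves through generic points of $A$. Section~\ref{sec-ST} constructs the lifts of $A$ to characteristic $0$. Section~\ref{sec-lift} writes down the equations for lifting a curve, and Section~\ref{sec-mcf} deduces the formula.

\section{Abelian surfaces and their curves}\label{sec-curves}

\subsection{Jacobians and curve classes}

A nodal curve is of \textit{compact type} if its dual graph is a tree. Let $C$ be a family of such curves with a marked point $c$. Its Jacobian $J$ is a principally polarized abelian scheme, which we identify with its dual. Let $\iota:C\to J$ be the Albanese map with $\iota(c)=0$. Any morphism $f$ from $C$ to an abelian scheme $X$ is of the form
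$$f=\phi\circ\iota+f(c)$$
for a unique homomorphism $\phi:J\to X$. Indeed, both $f-f(c)$ and $\phi^\vee$ amount to a line bundle on $C\times X^\vee$ trivialized along $c$ and $0$.

Elements of $H_2(X)=\wedge^2H_1(X)$ are alternating maps from $H^1(X)=H_1(X^\vee)$ to $H_1(X)$, and $f_*[C]$ is the map induced by $\phi\phi^\vee:X^\vee\to X$. This holds in singular homology and, up to Tate twists, in $\ell$-adic homology. We therefore write curve classes as symmetric homomorphisms $X^\vee\to X$.

\subsection{An ordinary abelian surface}

Fix $n\geqslant1$ and a prime $p$, and set $\FF=\overline{\FF}_p$. Choose an ordinary elliptic curve $E$ defined over $\FF_p$. Let $A=E\times E$, viewed over $\FF$ or any extension of it, and identified with its dual. It carries the following objects.
\begin{itemize}
\item The curve class $\gamma=[E\times0]+n[0\times E]$, which is the endomorphism $\left(\begin{smallmatrix}1&0\\0&n\end{smallmatrix}\right)$.
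\item The Frobenius endomorphism $\Fr$ and its dual $\Ver$, whose product is $p$. The first is bijective on geometric points. The second is \'etale, with kernel the group of $p$-torsion points.
\item The nowhere vanishing $2$-form $\sigma=\mathrm{pr}_1^*\frac{du}{u}\wedge\mathrm{pr}_2^*\frac{du}{u}$. Here $u$ is a function on $E$ with divisor $p(P)-p(0)$, for a point $P$ of order $p$.
\end{itemize}

We recall the Cartier operator $\Car$ on forms of top degree \cite[Section 1.3]{BK}. Let $L$ be a function field over a perfect field of characteristic $p$, with separating transcendence basis $y_1,\dots,y_e$, and let $Q=p^N$. The monomials $y^I$ with exponents in $\{0,\dots,Q-1\}$ form a basis of $L$ over $L^Q$, and
\begin{equation}\label{eq-cartier}
\Car^N\Big(\sum_I H_I^Q\,y^I\,dy_1\wedge\dots\wedge dy_e\Big)=H_{(Q-1,\dots,Q-1)}\,dy_1\wedge\dots\wedge dy_e.
\end{equation}
The operator is independent of the $y_i$. In particular it fixes wedge products of logarithmic differentials. On a smooth projective curve, the rank of $\Car^N$ on regular differentials is, for large $N$, the $p$-rank of the Jacobian \cite{S}. The $p$-rank is at most the genus, and equality means that the Jacobian is ordinary.

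Over $\CC$, curves of geometric genus $g$ in an abelian surface move with at most $g$ parameters (see \cite{DS}). On $A$, the genus can be replaced by the $p$-rank. The proof pulls $\sigma$ back to a fiber power, in the spirit of D.~Mumford's work on zero-cycles \cite{M}.

\begin{lem}\label{lem-prank}
Let $D$ be an integral curve in $A$ over an algebraically closed extension of $\FF$, and let $V$ be the closure of the corresponding point in the Hilbert scheme of $A/\FF$. Then $\dim V$ is at most the $p$-rank of the normalization of $D$.
\end{lem}

\begin{proof}
View $D$ as a geometrically integral curve over $K=\FF(V)$, and let $\widetilde D$ be the normalization of $D_{\overline K}$. Choose separating transcendence bases $t_1,\dots,t_m$ of $K/\FF$ and $z$ of $K(D)/K$. The pull-back of $\sigma$ to $\Omega^2_{K(D)/\FF}$ reads
$$\sigma=\sum_{i=1}^m h_i\,dz\wedge dt_i+(\text{terms without }dz).$$
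We prove three properties of the rational differentials $\eta_i=h_i\,dz$ on $\widetilde D$.

\begin{itemize}[leftmargin=0.6cm]
\item \textit{They are linearly independent.} The vectors $\partial/\partial t_i$ are independent in the tangent space $H^0(D,N_{D/A})$ to the Hilbert scheme. On the smooth locus of $D$, contraction with $\sigma$ identifies $N_{D/A}$ with $\Omega^1_{D/K}$ and takes these vectors to the $\pm\eta_i$.

\item \textit{They have no residues.} The normalization $D'$ of $D$ over $K$ is regular, so it is the generic fiber of a morphism of smooth $\FF$-varieties. Its dualizing sheaf is thus $\Omega^{m+1}_{D'/\FF}\otimes(\Omega^m_{K/\FF})^{-1}$. The form
$$\eta_i\wedge dt_1\wedge\dots\wedge dt_m=\pm\,\sigma\wedge\bigwedge_{j\neq i}dt_j$$
is regular, so $\eta_i$ is a section of the dualizing sheaf of $D'$, and hence of $D'_{\overline K}$. By Rosenlicht's description of this sheaf \cite[Section 5.2]{C}, the residues of $\eta_i$ add up to zero on each fiber of $\widetilde D\to D'_{\overline K}$. These fibers are single points, since $D'$ stays normal over $K^{\mathrm{sep}}$ and $\overline K/K^{\mathrm{sep}}$ is purely inseparable.

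\item \textit{Their images under $\Car^N$ are linearly independent, for every $N$.} Let $L$ be the function field of the $m$-th power of $D$ over $K$, and let a superscript $(j)$ denote pull-back from the $j$-th factor. Note that $m$ functions $b_i\in K(D)$ are linearly independent over $K$, or equivalently over $\overline K$, if and only if $\det(b_i^{(j)})\neq0$. Hence
$$\sigma^{(1)}\wedge\dots\wedge\sigma^{(m)}=\pm\det(h_i^{(j)})\,dz^{(1)}\wedge\dots\wedge dz^{(m)}\wedge dt_1\wedge\dots\wedge dt_m$$
is nonzero. It is a product of logarithmic differentials, so $\Car^N$ fixes it.

Expand $h_i$ in the basis $1,z,\dots,z^{Q-1}$ over $K\cdot K(D)^Q$, and let $b_i$ be the last coefficient. Then the coefficient of $(z^{(1)}\cdots z^{(m)})^{Q-1}$ in the expansion of $\det(h_i^{(j)})$ over $K\cdot L^Q=L^Q(t_1,\dots,t_m)$ is $\det(b_i^{(j)})$. If it vanished, $\Car^N$ would kill the form above, by \eqref{eq-cartier}. So the $b_i$ are independent over $\overline K$. Elements of $K\cdot K(D)^Q$ are $Q$-th powers on $\widetilde D$, so $\Car^N\eta_i=b_i^{1/Q}dz$, and these forms are independent too.
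\end{itemize}

In a local parameter $y$ on $\widetilde D$, the operator $\Car$ takes $\sum c_ey^e\frac{dy}{y}$ to $\sum c_{pe}^{1/p}y^e\frac{dy}{y}$. Since $\eta_i$ has no residues, $\Car^N\eta_i$ is regular for large $N$. We thus have $m$ regular differentials that stay independent under all powers of $\Car$, and the $p$-rank is at least $m$.
\end{proof}

\subsection{Curves through generic points}

Let $\kk$ be an algebraic closure of $\FF(A^g)$. We call $x=(x_1,\dots,x_g)\in A^g(\kk)$ \textit{generic} if $\FF(x)$ has transcendence degree $2g$ over $\FF$. In that case $\Fr^{-1}(x)$ is generic as well. Let $Z(d,x)$ be the fiber over $x$ of the evaluation map $\M_{g,g}(A,d\gamma)\to A^g$. It is a stack of finite type over $\kk$, by \cite[Section 2]{AO}.

\begin{prop}\label{prop-finite}
If $x$ is generic, then $Z(d,x)$ is a finite scheme. The source of each of its stable maps is of compact type and has an ordinary Jacobian.
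\end{prop}

\begin{proof}
Let $f:C\to A$ be a point of $Z(d,x)$ over any algebraically closed extension of $\kk$, and let $D_1,\dots,D_r$ be the irreducible components of its image. Let $g_j$ and $\rho_j$ be the genus and $p$-rank of the normalization $\widetilde D_j$. We have $g_j\geqslant 1$, as $A$ contains no rational curve. Let $V_j$ be as in Lemma~\ref{lem-prank}, and let $K$ be the compositum of the fields of definition $\FF(V_j)$. Each $x_i$ lies on a curve defined over $K$, so
$$2g\leqslant\trdeg_\FF K(x)\leqslant g+\trdeg_\FF K\leqslant g+\sum\dim V_j\leqslant g+\sum\rho_j\leqslant g+\sum g_j\leqslant 2g.$$
All six inequalities are therefore equalities.

By the sixth, $C$ is of compact type, each $D_j$ is dominated by a single component $C_j$, which has genus $g_j$, and all other components are rational and contracted. By the fifth, $\widetilde D_j$ has an ordinary Jacobian. The Jacobian of $C_j$ is isogenous to it, which proves the second assertion. By Riemann--Hurwitz, $C_j\to\widetilde D_j$ is a purely inseparable map followed by an \'etale one.

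We next rule out contracted components. By the second equality, no $x_i$ is algebraic over $K$, so none lies on two of the $D_j$. By the fourth, $V_j$ is stable under translations, for otherwise a generic translate of $D_j$ would contradict Lemma~\ref{lem-prank}. By the third, $(D_j)$ is the generic point of $\prod V_j$. Since general translates of three curves have no common point, no three of the $D_j$ meet. Now a maximal contracted subtree of $C$ carries at most one marking and meets each $C_j$ at most once. By stability, its image would be a point on three of the $D_j$, or an $x_i$ on two of them. So there is no such subtree.

An automorphism of $f$ preserves each $C_j$, fixes a marking or a node on it, and commutes with $C_j\to\widetilde D_j$. Hence it is trivial. There are no infinitesimal automorphisms either, as the pointed curve $C$ is stable. So $Z(d,x)$ is an algebraic space.

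Finally, the first equality gives $K\subset\kk$. The $D_j$ are thus defined over $\kk$, and so are their \'etale and purely inseparable covers. The markings and nodes lie over the $x_i$ and over the points of $D_j\cap D_{j'}$, which are $\kk$-points. Therefore every geometric point of $Z(d,x)$ is defined over $\kk$, and $Z(d,x)$ is finite.
\end{proof}

\section{Deformation and Serre--Tate families}\label{sec-ST}

\subsection{Serre--Tate coordinates}

For an ordinary abelian variety $X$ over $\kk$, the Tate module $TX=\varprojlim X(\kk)[p^N]$ is free of rank $\dim X$ over $\ZZ_p$. For a local ring $R$, let $U(R)$ be the multiplicative group $1+\mathfrak m_R$.

\begin{theo}[Serre--Tate, see {\cite[Section 2 and Theorem 2.1]{K}}]\label{theo-ST}
Let $R$ be an Artinian local ring with residue field $\kk$, and let $X,X'$ be ordinary abelian varieties over $\kk$.
\begin{enumerate}
\item Lifts $\XX$ of $X$ to $R$ are classified by $\ZZ_p$-bilinear maps $q_\XX:TX\times TX^\vee\to U(R)$. The dual lift satisfies $q_{\XX^\vee}(v,u)=q_\XX(u,v)$.
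\item A homomorphism $\phi:X\to X'$ lifts to $\XX\to\XX'$ if and only if $q_\XX(u,\phi^\vee v)=q_{\XX'}(\phi u,v)$ for all $u\in TX$ and $v\in T{X'}^\vee$. The lift is then unique.
\item The kernel of $\XX(R)\to X(\kk)$ is $\Hom_{\ZZ_p}(TX^\vee,U(R))$, and a lift of $\phi$ acts on it by $w\mapsto w\circ\phi^\vee$.
\end{enumerate}
\end{theo}

To deal with marked points, we borrow the construction that defines $q_\XX$ in \cite{K}. Let $y\in X(\kk)$, and choose a \textit{system of roots} $\mathbf y=(y_N)$ in $X(\kk)$, meaning that $y_0=y$ and $py_{N+1}=y_N$. Take arbitrary lifts $\widetilde y_N\in\XX(R)$. The kernel in (3) is killed by a power of $p$, so for large $N$ the point
$$[\mathbf y]=p^N\widetilde y_N\in\XX(R)$$
depends neither on $N$ nor on $\widetilde y_N$. It lifts $y$, and its formation commutes with homomorphisms and base change.

Passing to the limit, all of this applies to formal lifts over complete Noetherian local rings with residue field $\kk$.

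\subsection{Lifts of the surface and divisibility}

Fix $d\geqslant1$. Let $\zeta$ be a root of unity whose order $\nu$ is a power of $p$ dividing $d$, and let $\OO=W(\kk)[\zeta]$, where $W$ denotes Witt vectors. This complete discrete valuation ring has characteristic $0$ and the cardinality of the continuum, so we may embed it in $\CC$.

Let $v_1,v_2$ be a basis of $TA$ made of generators of the two factors $TE$. We define the lift $\AAA_\zeta$ of $A$ to $\OO$ by
$$q_\zeta(v_1,v_2)=\zeta,\qquad q_\zeta(v_1,v_1)=q_\zeta(v_2,v_1)=q_\zeta(v_2,v_2)=1.$$

\begin{prop}\label{prop-div}
The lift $\AAA_\zeta$ is a projective abelian scheme, and $d\gamma$ lifts to a class $\beta:\AAA_\zeta^\vee\to\AAA_\zeta$. On the complex fiber, $\beta$ is Poincar\'e dual to a polarization, and has self-intersection $2d^2n$ and divisibility $d/\nu$.
\end{prop}

\begin{proof}
Let $m$ be an integer. By Theorem~\ref{theo-ST}, the class $m\gamma$ lifts if and only if $q_\zeta(m\gamma v_1,v_2)=q_\zeta(m\gamma v_2,v_1)$, that is, $\zeta^m=1$. The criterion is the same over any finite extension of $\OO$. So $d\gamma$ lifts. It polarizes $\AAA_\zeta^\vee$, hence $\AAA_\zeta^\vee$ and $\AAA_\zeta$ are algebraic and projective. Intersection numbers are preserved by specialization, so $\beta$ has square $2d^2n$ and positive degree, and is dual to a polarization.

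As $\nu\gamma$ lifts, $d/\nu$ divides $\beta$. Conversely, if $e$ divides $\beta$ in integral homology, then $\beta/e$ is a homomorphism of complex abelian surfaces. It is defined over a finite extension of the fraction field of $\OO$, and extends over its ring of integers. Its reduction is $(d/e)\gamma$, so $d/e$ is an integer, and a multiple of $\nu$ by the criterion.
\end{proof}

\section{Lifting theorem}\label{sec-lift}

\subsection{Enumerative problems}

\subsubsection{Over the complex numbers}

Let $x\in A^g(\kk)$ be generic, and lift it to a point $\widetilde x\in\AAA_\zeta^g(\OO)$. Let $\ZZZ$ be the fiber over $\widetilde x$ of the evaluation map on $\M_{g,g}(\AAA_\zeta/\OO,\beta)$. By \cite[Section 2]{AO}, it is a proper stack over $\OO$ with finite inertia. Its special fiber is the finite scheme $Z(d,x)$, so $\ZZZ$ is a finite $\OO$-scheme. It is the disjoint union of the spectra of its complete local rings $R_f$, for $f\in Z(d,x)$. We claim that
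\begin{equation}\label{eq-count}
N_{g,d/\nu,\nu^2n}=\sum_{f\in Z(d,x)}\rk_\OO R_f.
\end{equation}
By Proposition~\ref{prop-div}, the left side is the invariant of the complex fiber of $(\AAA_\zeta,\beta)$. The reduced class comes from a perfect obstruction theory of virtual dimension $2g$ \cite[Section 2.2]{KT}. Near the finite fiber $\ZZZ_\CC$, the complex moduli space has dimension at most $2g$. It is therefore a local complete intersection there, and its reduced class is its fundamental class. The $2g$ local equations of $\widetilde x$ form a regular sequence on it, so the invariant is the length of $\ZZZ_\CC$. This length is the right side of \eqref{eq-count}.

\begin{rem}
Maps with reducible source do contribute to the invariant. For instance, unions of two translates of a theta divisor contribute to $N_{4,2,1}$. They need no separate treatment in what follows.
\end{rem}

\subsubsection{In characteristic $p$}

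We attach two integers to each stable map.

\begin{defi}
Let $f\in Z(d,x)$.
\begin{itemize}
\item Its \textit{multiplicity} $m_f$ is the length of the local ring of $Z(d,x)$ at $f$.
\item Its \textit{level} is the largest $s$ such that $f=\Fr^s\circ f'$ for some map $f':C\to A$.
\end{itemize}
\end{defi}

If $f'$ has class $\beta'$, then $\Fr^s\circ f'$ has class $\Fr^s\beta'\,\Ver^s$. This equals $d\gamma$ exactly when $\beta'=(d/p^s)\gamma$, which forces $p^s|d$. So the level is well defined, and composition with $\Fr^s$ is a bijection
\begin{equation}\label{eq-bij}
\{f'\in Z(d/p^s,\Fr^{-s}x)\text{ of level }0\}\longrightarrow\{f\in Z(d,x)\text{ of level }s\}.
\end{equation}

\subsection{Lifting theorem}

The next statement plays the part that Nishinou's theorems and the homogeneity of tropical multiplicities play in \cite{B}.

\begin{theo}\label{theo-lift}
Let $f=\Fr^s\circ f'\in Z(d,x)$ have level $s$.
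\begin{enumerate}
\item The rank of $R_f$ is $m_f$ if $\zeta^{d/p^s}=1$, and $0$ otherwise.
\item We have $m_f=p^{s(4g-3)}m_{f'}$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $(C,c_1,\dots,c_g)$ be the source of $f$ and $J$ its Jacobian, which is ordinary by Proposition~\ref{prop-finite}. Let $\phi=\Fr^s\phi'$ and $\phi'$ be the homomorphisms $J\to A$ induced by $f$ and $f'$. We have $\phi^\vee={\phi'}^\vee\Ver^s$ and $\Ver^s(TA)=p^sTA$. Thus we can write
$$\phi^\vee v_j=p^sa_j\qquad(j=1,2),$$
where $a_1,a_2$ generate ${\phi'}^\vee(TA)\subset TJ$. They are not both divisible by $p$. Otherwise ${\phi'}^\vee$ would kill $\ker\Ver$, so $\phi'$ and $f'$ would factor through $\Fr$, against the maximality of $s$. Since $\phi\phi^\vee=d\gamma$, we also have $\phi a_j=(d/p^s)\gamma v_j$.

\medskip

We now write the equations of $R_f$. The universal deformation of the stable pointed curve $C$ has base ring $S=\OO[[z_1,\dots,z_{4g-3}]]$. Let $\JJ$ be its Jacobian and $\iota$ its Albanese map based at $c_g$. The pairing $q_\JJ:TJ\times TJ\to U(S)$ is symmetric, because the principal polarization lifts. For $i<g$, choose a system of roots $\mathbf y_i$ of the reduction of $\iota(c_i)$, and set
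\begin{align*}
w_i&=\iota(c_i)-[\mathbf y_i]\in\Hom(TJ,U(S)),\\
\xi_i&=\widetilde x_i-\widetilde x_g-[\phi\mathbf y_i]\in\Hom(TA,U(\OO)).
\end{align*}
On a given deformation of $C$, a lift of $f$ through $\widetilde x$ is the same as a lift of $\phi$ that sends each $\iota(c_i)$ to $\widetilde x_i-\widetilde x_g$, or equivalently each $w_i$ to $\xi_i$. By Theorem~\ref{theo-ST}, the ring $R_f$ is therefore the quotient of $S$ by the equations
\begin{align}
q_\JJ(u,a_j)^{p^s}&=q_\zeta(\phi u,v_j) &&(u\in TJ,\ j=1,2),\label{eq-periods}\\
w_i(a_j)^{p^s}&=\xi_i(v_j) &&(1\leqslant i<g,\ j=1,2).\label{eq-points}
\end{align}
It suffices to let $u$ run through a basis of $TJ$, which gives $4g-2$ equations.

Suppose that $a_1$ is not divisible by $p$, and take a basis containing it. (In the other case, exchange the indices $1$ and $2$.) The equations \eqref{eq-periods} with $j=1$ imply the one for $(u,j)=(a_2,1)$. By symmetry of $q_\JJ$, that equation has the same left side as the equation for $(a_1,2)$. So we may replace the equation for $(a_1,2)$ by
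$$q_\zeta(\phi a_1,v_2)=q_\zeta(\phi a_2,v_1),\qquad\text{that is,}\qquad\zeta^{d/p^s}=1.$$
Call $G_1,\dots,G_{4g-3}\in U(S)$ the functions $q_\JJ(u,a_j)$ and $w_i(a_j)$ in the remaining equations, and $\kappa_1,\dots,\kappa_{4g-3}\in U(\OO)$ the right sides. We have shown that
$$R_f=S\big/\big(\zeta^{d/p^s}-1,\ G_1^{p^s}-\kappa_1,\ \dots,\ G_{4g-3}^{p^s}-\kappa_{4g-3}\big).$$
Both assertions follow from this presentation. Let $\pi$ be a uniformizer of $\OO$.

\begin{enumerate}[leftmargin=0.8cm]
\item If $\zeta^{d/p^s}\neq1$, then $R_f$ is a torsion $\OO$-module. Otherwise $R_f$ is cut out by $4g-3$ equations, and $R_f/\pi$ has finite length $m_f$. These equations and $\pi$ then form a system of parameters of the regular local ring $S$, hence a regular sequence. So $R_f$ is free over $\OO$, of rank $m_f$.

\item Modulo $\pi$, all right sides become $1$, and $G_i^{p^s}-1=(G_i-1)^{p^s}$. The map $f'$ has the same source as $f$. Its equations modulo $\pi$ say that $q_\JJ(u,-)$ and $w_i$ are trivial on ${\phi'}^\vee(TA)=\ZZ_pa_1+\ZZ_pa_2$, so they amount to $G_1=\dots=G_{4g-3}=1$. Thus $m_f$ and $m_{f'}$ are the colengths in $\kk[[z_1,\dots,z_{4g-3}]]$ of the ideals
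$$\big((G_1-1)^{p^s},\dots,(G_{4g-3}-1)^{p^s}\big)\quad\text{and}\quad\big(G_1-1,\dots,G_{4g-3}-1\big).$$
Raising one member of a regular sequence to the power $p^s$ multiplies the colength by $p^s$. Doing this $4g-3$ times gives the result.\qedhere
\end{enumerate}
\end{proof}

\section{Multiple cover formula}\label{sec-mcf}

It remains to compare two lifts of $A$: one where every map counts, and one where only the maps of level $0$ do.

\begin{theo}\label{theo-mcf}
For all $g$, $d$ and $n$, one has
$$N_{g,d,n}=\sum_{k|d}k^{4g-3}N_{g,1,(d/k)^2n}.$$
\end{theo}

\begin{proof}
Let $p$ be any prime, and write $d=p^re$ with $r\geqslant0$ and $p\nmid e$. For generic $x$, let $P(d,x)$ be the sum of the multiplicities of the maps of level $0$ in $Z(d,x)$. We apply \eqref{eq-count} and Theorem~\ref{theo-lift} to two roots of unity.
\begin{itemize}
\item If $\zeta$ has order $p^r$, then $\zeta^{d/p^s}=1$ only for $s=0$. Hence, for every generic $x$,
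$$N_{g,e,p^{2r}n}=P(d,x).$$
\item If $\zeta=1$, all levels contribute. Using the bijection \eqref{eq-bij}, we find
$$N_{g,d,n}=\sum_{s=0}^rp^{s(4g-3)}P(d/p^s,\Fr^{-s}x).$$
\end{itemize}
Applying the first identity to each $d/p^s$ and substituting in the second gives
$$N_{g,d,n}=\sum_{s=0}^rp^{s(4g-3)}N_{g,e,p^{2(r-s)}n}.$$

We finish by induction on $d$, for all $n$ at once. The case $d=1$ is trivial. If $d>1$, choose $p$ dividing $d$, so that the theorem holds for $e<d$. Then
$$N_{g,d,n}=\sum_{s=0}^r\sum_{k|e}(p^sk)^{4g-3}N_{g,1,(d/(p^sk))^2n},$$
and $p^sk$ runs exactly once through the divisors of $d$.
\end{proof}

\end{document}
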